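\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathop{{}\mathbb E}}
\newcommand{\e}{\epsilon}
\newcommand{\He}{\mathrm{He}}
\DeclareMathOperator{\artanh}{artanh}
\title{The exact moment ratio bound for polynomials and the extremality of Krawchouk polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p\ge3$ be real. We show that, for all $n$ and $s$, the Krawchouk polynomial has the largest ratio $\|f\|_p/\|f\|_2$ among the homogeneous polynomials of degree $s$ on the $n$-dimensional boolean cube. Kirshner and Samorodnitsky proved this up to a factor polynomial in $n$, and Aaronson proved it for $p=4$. As a consequence we find the optimal constant in the Khintchine inequality for Rademacher chaos of any order, for $p\ge3$.

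The threshold $3$ is sharp in every degree: for $2<p<3$ and any fixed $s\ge1$, the statement fails for infinitely many $n$. Nevertheless, for every $p>2$ it holds up to an absolute constant factor, and it holds exactly if $s$ is linear in $n$ and $n$ is large. We also give a formula for the largest ratio which is accurate up to an absolute constant, uniformly in $n$, $s$ and $p$.
\end{abstract}

\section{Introduction}

We determine how large the moments of a homogeneous polynomial on the discrete cube $\{-1,1\}^n$ can be. Let $K_s=\sum_{|S|=s}\prod_{i\in S}x_i$ be the {\it Krawchouk polynomial} of degree $s$. For $p>2$ let
\[
R(n,s,p)=\max_f\frac{\|f\|_p^p}{\|f\|_2^p},\qquad r(n,s,p)=\frac{\|K_s\|_p^p}{\|K_s\|_2^p},
\]
where $f$ ranges over the nonzero homogeneous polynomials of degree $s$. The main theorem of Kirshner and Samorodnitsky \cite{KS} states that for $1\le s\le n/2$,
\begin{equation}\label{KS}
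R(n,s,p)~\le~2^{\psi(p,s/n)\cdot n}~\le~n\cdot C^p\cdot s^{p/4}\cdot r(n,s,p).
\end{equation}
Here $C$ is an absolute constant and, with $H$ denoting binary entropy,
\[
\psi(p,\sigma)=\log_2\frac{(1+u)^p+(1-u)^p}{2}-\frac p2H(\sigma)-p\sigma\log_2u,
\]
where $u\in(0,1]$ solves $\sigma=u\cdot\frac{(1+u)^{p-1}-(1-u)^{p-1}}{(1+u)^p+(1-u)^p}$. (In the notation of \cite{KS}, $u=1-2\delta$.)

Two questions are left by (\ref{KS}): whether $K_s$ is the actual maximizer, and where the maximum lies between the two bounds. We show the following.
\begin{itemize}
\item For $p\ge3$ we have $R(n,s,p)=r(n,s,p)$ for all $n$ and $s$. See Theorem~\ref{thm:exact}.
\item For all $p>2$ we have $R(n,s,p)\le C\cdot r(n,s,p)$ with an absolute constant $C$. For fixed $p$, both sides are of order $s^{-p/4}\,2^{\psi(p,s/n)\cdot n}$. See Theorem~\ref{thm:order}, which is uniform in $p$ as well.
\item For $2<p<3$ the equality $R=r$ still holds if $s$ is linear in $n$ and $n$ is large. For each fixed $s\ge1$ it fails infinitely often. See Theorem~\ref{thm:below}.
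\end{itemize}

The proofs go as follows. Given two coordinates, a polynomial has a component divisible by $x_i+x_j$ and a component divisible by $x_i-x_j$, and these have disjoint supports. For $p>3$ the $p^{\rm th}$ moment is a strictly convex function of the way the $\ell_2$ mass is shared between them. So in a maximizer one of the two vanishes, and this forces symmetry. To find the order of magnitude, we write the projection on degree $s$ as a contour integral of noise operators with a complex parameter. Finally, for $2<p<3$ and linear $s$, we show that a non-symmetric maximizer makes $R/r$ grow by a fixed factor when two coordinates are removed. Repeating this step contradicts the boundedness of $R/r$.

\subsubsection*{Related work}

\noindent-- The equality $R(n,s,4)=r(n,s,4)$ was conjectured in \cite{KS4} and proved by Aaronson \cite{Aaronson}. It is suggested in \cite{KS} that his argument may extend to even integers $p$, and other values of $p$ are left open there. Like \cite{Aaronson}, we modify a function two coordinates at a time. The operation there is a compression of Fourier coefficients, analyzed by expanding the fourth power, and is different from ours.

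\smallskip\noindent-- For $s=1$, the optimality of equal coefficients for $p\ge3$ and the special role of the exponent $3$ are classical \cite{Whittle,Eaton,Komorowski}. Lemma~\ref{lem:convex} is the convexity fact behind these results. The dimension-free constants for $s=1$ and all $p$ are due to Haagerup \cite{Haagerup}. For bounds in higher degree see \cite{Bonami,IT}; finding the sharp constants is listed as an open problem in \cite{IT}.

\smallskip\noindent-- Larsson-Cohn \cite{LC} found the asymptotics of the $L_p$ norms of Hermite polynomials, and studied a question of Janson on their extremality in Wiener chaos. The factor $s^{-1/4}$ in Theorem~\ref{thm:order} agrees with these asymptotics. Norms of spectral projections on the cube were estimated by Polyanskiy \cite{Polyanskiy}.

\smallskip\noindent-- Hypercontractivity with a complex parameter goes back to Beckner \cite{Beckner} and Weissler \cite{Weissler}. It is applied to polynomials and to Fourier levels on the cube in \cite{IT,EI,CLWW}. Our contour is modelled on the boundary of Weissler's domain, but we need estimates in the region where the noise operator is not a contraction.

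\subsubsection*{Organization of the paper}

Notation and formal statements occupy the rest of this section. Section~\ref{sec:technical} collects the tools. The three main theorems are proved in Sections~\ref{sec:exact},~\ref{sec:order} and~\ref{sec:below}. The proof of Theorem~\ref{thm:exact} uses only Section~\ref{subsec:pairs}. The two-point inequalities are verified in the Appendix.

\subsection{Background, definitions, and notation}

Expectations and norms on the cube refer to the uniform probability measure. Functions are real unless a complex parameter appears. The letter $\xi$ denotes one uniform random sign. The letters $c,C$ denote positive constants, which may change from line to line and are absolute unless stated otherwise.

\subsubsection{Fourier analysis and noise operators}

Write $f=\sum_S\widehat f(S)\prod_{i\in S}x_i$, and let $\Pi_kf$ be the part of this sum with $|S|=k$. The function $f$ is homogeneous of degree $s$ if $f=\Pi_sf$. It is {\it symmetric} if it is invariant under permutations of the coordinates. A {\it shift} of $f$ is a function $f(y_1x_1,\dots,y_nx_n)$ with $y\in\{-1,1\}^n$. Shifts preserve distributions and commute with each $\Pi_k$.

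For $z\in\mathbb C$ let $T_z=\sum_kz^k\Pi_k$. Let $p'=p/(p-1)$, and let $\nu(z)=\nu(-z)$ be the norm of $T_z$ from $\ell_{p'}$ to $\ell_p$ on complex functions of one bit. Since $p'\le p$, Minkowski's inequality gives the standard tensorization bound \cite{Bonami,Beckner}: on $\{-1,1\}^n$,
\begin{equation}\label{tensor}
\|T_zg\|_p\le\nu(z)^n\,\|g\|_{p'}.
\end{equation}

\subsubsection{Krawchouk and Hermite polynomials}\label{subsec:hermite}

We write $K_s^{(n)}$ when the dimension matters. The symmetric homogeneous polynomials of degree $s$ are the multiples of $K_s$. We have $\|K_s\|_2^2=\binom ns$, and $\binom ns\ge c\,s^{-1/2}2^{H(s/n)n}$ for $1\le s\le n/2$. For any $u>0$,
\begin{equation}\label{generating}
u^sK_s(x)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-is\theta}\prod_{j=1}^n\left(1+ue^{i\theta}x_j\right)d\theta.
\end{equation}
Multiplication by $x_1\cdots x_n$ exchanges the degrees $s$ and $n-s$ and takes $K_s$ to $K_{n-s}$. So our problem is unchanged when $s$ is replaced by $n-s$.

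The recurrence $(j+1)K_{j+1}=K_1K_j-(n-j+1)K_{j-1}$ shows that
\[
s!\,n^{-s/2}K_s(x)=P_{s,n}\Big(\frac{x_1+\dots+x_n}{\sqrt n}\Big),
\]
where $P_{0,n}=1$, $P_{1,n}=y$ and $P_{j+1,n}=yP_{j,n}-j\big(1-\frac{j-1}n\big)P_{j-1,n}$. Hence, for fixed $s$, the coefficients of $P_{s,n}$ are within $O(1/n)$ of those of the monic Hermite polynomial $\He_s$. Recall that $\He_s$ has $s$ simple real roots, and that $\E\He_s(G)^2=s!$ for a standard Gaussian $G$.

\subsection{Our results}

\subsubsection{The exact bound for moments of polynomials}

\begin{theorem}\label{thm:exact}
Let $p\ge3$ and $0\le s\le n$. Every nonzero homogeneous polynomial $f$ of degree $s$ on $\{-1,1\}^n$ satisfies
\[
\frac{\|f\|_p}{\|f\|_2}~\le~\frac{\|K_s\|_p}{\|K_s\|_2}.
\]
For $p>3$, equality holds only if $f$ is a multiple of a shift of $K_s$.
\end{theorem}

\noindent{\bf Discussion}.

\smallskip\noindent-- Symmetry of the maximizers does not depend on homogeneity, or on the particular function $|t|^p$.

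\begin{theorem}\label{thm:symmetric}
Let $\emptyset\ne D\subseteq\{0,\dots,n\}$, and let $m_k>0$ for $k\in D$. Let $V$ be the space of functions $f=\sum_{k\in D}\Pi_kf$, normed by $\|f\|_*^2=\sum_{k\in D}m_k\|\Pi_kf\|_2^2$. Let $\Phi\in C^2(\mathbb R)$ have a convex second derivative. Then the maximum of $\E\Phi(f)$ on the unit sphere of $V$ is attained at a symmetric function. If $\Phi''$ is strictly convex, every maximizer is a shift of a symmetric function.
\end{theorem}

For instance, for $p\ge3$ the largest ratio $\|f\|_p/\|f\|_2$ among polynomials of degree {\it at most} $s$ is attained at a linear combination of $K_0,\dots,K_s$.

\smallskip\noindent-- Letting the dimension grow gives a sharp Khintchine inequality.

\begin{corollary}\label{cor:hermite}
Let $p\ge3$. For every $n$ and every homogeneous polynomial $f$ of degree $s$ on $\{-1,1\}^n$,
\[
\|f\|_p\le\frac{\|\He_s(G)\|_p}{\sqrt{s!}}\cdot\|f\|_2.
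\]
The same holds in the $s^{th}$ Wiener chaos. In both cases the constant is optimal.
\end{corollary}

\noindent-- By duality, the norm of $\Pi_s$ from $\ell_{p'}$ to $\ell_2$ equals $\binom ns^{-1/2}\|K_s\|_p$ whenever $1<p'\le3/2$.

\subsubsection{The order of magnitude for all $p>2$}

For $1\le s\le n/2$ let
\[
L=1+\ln\min\Big\{\frac n{n-2s},~1+(p-2)n\Big\},\qquad\Lambda=\min\{1,(p-2)L\},
\]
with $n/0=\infty$. Note that $\min\{1,p-2\}\le\Lambda\le1$.

\begin{theorem}\label{thm:order}
There are absolute constants $c,C>0$ such that for all $p>2$ and $1\le s\le n/2$,
\[
c\cdot\frac{2^{\psi(p,s/n)\cdot n/p}}{(1+\Lambda s)^{1/4}}~\le~r(n,s,p)^{1/p}~\le~R(n,s,p)^{1/p}~\le~C\cdot\frac{2^{\psi(p,s/n)\cdot n/p}}{(1+\Lambda s)^{1/4}}.
\]
\end{theorem}

\noindent{\bf Discussion}.

\smallskip\noindent-- Using this theorem for $p<3$ and Theorem~\ref{thm:exact} for $p\ge3$, we can replace the factor $n\,C^ps^{p/4}$ lost in (\ref{KS}) by an absolute constant:
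\begin{equation}\label{bounded}
R(n,s,p)\le C\cdot r(n,s,p)\qquad\mbox{for all }p>2\mbox{ and }0\le s\le n.
\end{equation}

\subsubsection{Exact extremality for $2<p<3$}

\begin{theorem}\label{thm:below}
Let $2<p<3$.
\begin{enumerate}
\item For every $\sigma_0>0$ there is $n_0=n_0(p,\sigma_0)$ such that $R(n,s,p)=r(n,s,p)$ whenever $n\ge n_0$ and $\sigma_0n\le s\le n/2$. The only maximizers are then the multiples of shifts of $K_s$.
\item For every $s\ge1$ there are infinitely many $n$ for which $K_s$ is not even a local maximizer. For these $n$ we have $R(n,s,p)>r(n,s,p)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Discussion}.

\smallskip\noindent-- By the second claim, the range of $p$ in Theorem~\ref{thm:exact} cannot be extended into $(2,3)$ for any $s\ge1$.

\smallskip\noindent-- For $2<p<3$ and $s=o(n)$ we determine $R(n,s,p)$ only up to an absolute constant. We do not know how fast $s$ must grow for $R=r$ to hold, nor whether Corollary~\ref{cor:hermite} holds for these $p$ when $s\ge2$.

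\section{Two-point inequalities and pairs of coordinates}\label{sec:technical}

From now on $\e=p-2>0$ and $q=p/\e$, so that $2/p+1/q=1$.

\subsection{Some parameters}\label{subsec:parameters}

Given $0<\sigma\le1/2$, define $h\in(0,\infty]$ and $0<u\le a\le1$ by
\[
u=\tanh h,\qquad a=\tanh((p-1)h),\qquad ua=\frac\sigma{1-\sigma}.
\]
The function $(1+u\xi)^{p-1}$ is proportional to $1+a\xi$, so this $u$ is the one in the definition of $\psi$. Let
\[
\rho=e^{-\tau}=\frac ua,\qquad N=\frac{\|1+u\xi\|_p^2}{1+ua}.
\]
The quantities $u,a,\rho,N$ are continuous in $\sigma$. Concavity of $\tanh$ gives $\rho\ge1/(p-1)$. We have $1-2\sigma=\cosh(\e h)/\cosh(ph)$ and $\tau=\int_h^{(p-1)h}\frac{2\,dk}{\sinh2k}$, both being $0$ if $h=\infty$. Consequently
\begin{equation}\label{estimates}
e^{-2h}\le1-2\sigma\le2e^{-2h},\qquad\tau\le2\e e^{-h},\qquad\tau\ge\frac{2\e h}{\sinh4h}~\mbox{ if }p\le3.
\end{equation}
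Now let $\sigma=s/n$. Since $2^{-H(\sigma)}=(ua)^\sigma/(1+ua)$,
\begin{equation}\label{M}
M:=2^{2\psi(p,\sigma)n/p}=u^{-2s}\,\|1+u\xi\|_p^{2n}\,2^{-H(\sigma)n}=\rho^{-s}N^n.
\end{equation}
Let $\ell=\min\{h,\ln(1+\e n)\}$. By (\ref{estimates}), and since $L\ge1$,
\begin{equation}\label{ell}
(1+\ell)/2\le L\le1+2\ell.
\end{equation}

\subsection{Two-point inequalities}

The next three lemmas are proved in the Appendix.

\begin{lemma}\label{lem:real}
Every function $F$ on $\{-1,1\}^m$ satisfies
\[
\|F\|_p^2\le N^m\sum_S\rho^{-|S|}\widehat F(S)^2,
\]
with equality only for multiples of shifts of $\prod_{i=1}^m(1+ux_i)$.
\end{lemma}

In view of (\ref{M}), this already contains the first inequality in (\ref{KS}).

\begin{lemma}\label{lem:circle}
For all real $\theta$ we have $\|1+ue^{i\theta}\xi\|_p\le\|1+u\xi\|_p\cdot\exp\big(-\frac{\e\sigma\sin^2\theta}{64(1+\e)}\big)$.
\end{lemma}

\begin{lemma}\label{lem:complex}
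Let $2<p\le3$, $\rho\le\lambda\le1$ and $|\theta|\le\pi/2$. For $0\le t\le1$ let
\[
J_\lambda(t)=\frac{\|1+\lambda t\xi\|_p}{\|1+t\xi\|_{p'}},\qquad
\Delta(t)=\frac{t\theta^2}{320}\min\Big\{1,~\e\artanh\Big(\lambda t\Big(1-\frac{\theta^2}{10}\Big)\Big)\Big\}.
\]
\begin{enumerate}
\item $\nu(\lambda e^{i\theta})\le\sup_{0\le t\le1}J_\lambda(t)e^{-\Delta(t)}$, and $\Delta(t)\ge\e t^2\theta^2/1000$.
\item $J_\lambda(t)\le N\cdot(\lambda/\rho)^{2t^2}$.
\item $J_\rho(t)\le N\cdot\exp\big(\tau-\e(1-t)^2/16\big)$.
\end{enumerate}
\end{lemma}

\subsection{Splitting a function along two coordinates}\label{subsec:pairs}

Given $i<j$, every function can be written uniquely as $f=f_0+f_++f_-$, with
\begin{equation}\label{split}
f_0=A+x_ix_jB,\qquad f_\pm=\frac{x_i\pm x_j}{\sqrt2}\,U_\pm,
\end{equation}
where $A,B,U_+,U_-$ depend only on the other coordinates. The maps $f\mapsto f_0,f_+,f_-$ are mutually orthogonal projections, and they commute with each $\Pi_k$. If $f$ is homogeneous of degree $s$, then $A$, $U_\pm$, $B$ are homogeneous of degrees $s$, $s-1$, $s-2$. Call the pair $\{i,j\}$ {\it mixed} for $f$ if neither $U_+$ nor $U_-$ vanishes identically.

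\begin{lemma}\label{lem:mixed}
A function with no mixed pair is a shift of a symmetric function.
\end{lemma}
\begin{proof}
For $j\ge2$, changing the sign of $x_j$ interchanges $U_+$ and $U_-$ for the pair $\{1,j\}$. It does not affect their vanishing for the other pairs $\{1,k\}$. Hence some shift of the function has $U_-=0$ for all the pairs $\{1,j\}$. This shift is invariant under the transpositions $(1\,j)$, which generate the symmetric group.
\end{proof}

\begin{lemma}\label{lem:convex}
If $\Phi''$ is convex and $y,z\in\mathbb R$, then $t\mapsto\Phi(y+z\sqrt t)+\Phi(y-z\sqrt t)$ is convex on $[0,\infty)$. It is strictly convex if $\Phi''$ is strictly convex and $z\ne0$.
\end{lemma}
\begin{proof}
The derivative is $\frac{z^2}2\int_0^1\big(\Phi''(y+vz\sqrt t)+\Phi''(y-vz\sqrt t)\big)dv$. The integrand is an even convex function of $\sqrt t$, so it is nondecreasing in $t$. Under the additional assumptions it is strictly increasing for $v>0$.
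\end{proof}

\section{Proof of Theorem~\ref{thm:exact} and related results}\label{sec:exact}

Theorem~\ref{thm:exact} is the case $D=\{s\}$, $\Phi(t)=|t|^p$ of Theorem~\ref{thm:symmetric}, because $|t|^{p-2}$ is convex for $p\ge3$ and strictly convex for $p>3$. We derive the corollary and then prove Theorem~\ref{thm:symmetric}.

\begin{proof}[Proof of Corollary~\ref{cor:hermite}]
Adding an unused variable shows that $R(n,s,p)$ is nondecreasing in $n$. It equals $r(n,s,p)$, which tends to $\E|\He_s(G)|^p/(s!)^{p/2}$. This follows from Section~\ref{subsec:hermite} and the central limit theorem, as each moment of $n^{-1/2}\sum x_i$ is bounded in $n$. This proves the claim on the cube, including optimality.

A finite sum $\sum_{|\alpha|=s}c_\alpha\prod_j\He_{\alpha_j}(G_j)$ in independent Gaussians is the limit, in distribution and in all moments, of $\sum_\alpha c_\alpha\prod_jP_{\alpha_j,n}(Y_j)$, where the $Y_j$ are normalized sums over disjoint blocks of $n$ signs. These polynomials are homogeneous of degree $s$, so the inequality passes to the limit. It extends to the whole chaos by Fatou's lemma, and $\He_s(G)$ gives equality.
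\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Assume first that $\Phi''$ is strictly convex. Let $f$ be a maximizer, and suppose that it has a mixed pair. Split $f$ along this pair as in (\ref{split}), and for $\alpha,\beta\ge0$ let $f_{\alpha,\beta}=f_0+\sqrt\alpha f_++\sqrt\beta f_-$. Then $f_{\alpha,\beta}\in V$ and
\[
\|f_{\alpha,\beta}\|_*^2=\|f_0\|_*^2+\alpha\|f_+\|_*^2+\beta\|f_-\|_*^2.
\]
So the condition $\|f_{\alpha,\beta}\|_*=1$ defines a segment with $(1,1)$ in its interior. Averaging over the two chosen coordinates first,
\[
\E\Phi(f_{\alpha,\beta})=\frac14\sum_\pm\E\Phi\big(A+B\pm\sqrt{2\alpha}\,U_+\big)+\frac14\sum_\pm\E\Phi\big(A-B\pm\sqrt{2\beta}\,U_-\big).
\]
By Lemma~\ref{lem:convex}, the first sum is strictly convex in $\alpha$ and the second is strictly convex in $\beta$. A strictly convex function on a segment has no interior maximum, a contradiction. Hence $f$ has no mixed pair, and Lemma~\ref{lem:mixed} applies. The symmetric shift of $f$ is a maximizer too.

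If $\Phi''$ is only convex, take a symmetric maximizer for $\Phi(t)+\eta t^4$, and pass to a convergent subsequence as $\eta\downarrow0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:order}}\label{sec:order}

Let $\sigma=s/n$, and write $R$, $r$ for $R(n,s,p)$, $r(n,s,p)$. By (\ref{M}), we have to show that
\[
r^{2/p}\ge cM(1+\Lambda s)^{-1/2}\qquad\mbox{and}\qquad R^{2/p}\le CM(1+\Lambda s)^{-1/2}.
\]

\subsection{The lower bound}

Let $v=\tanh(\e\ell)$ and $W=\prod_i(1+vx_i)$. Then $\E K_s^2W=\sum_{|S|=|S'|=s}v^{|S\triangle S'|}$. H\"older's inequality $\E K_s^2W\le\|K_s\|_p^2\|W\|_q$ therefore gives
\[
r^{2/p}\ge\|1+v\xi\|_q^{-n}\sum_j\binom sj\binom{n-s}jv^{2j}.
\]
Define $w\in(0,1]$ by $w\cdot\frac{w+v}{1+wv}=\frac s{n-s}$. The left side increases in $w$ and is nondecreasing in $v$. By the addition formula for $\tanh$, we have $w=u$ if $\ell=h$, and $w\ge u\ge\tanh\ell$ in general. Let $X\sim\mathrm{Bin}\big(s,\frac v{w+v}\big)$ and $X'\sim\mathrm{Bin}\big(n-s,\frac{vw}{1+vw}\big)$ be independent. The last inequality becomes
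\[
r^{2/p}\ge Q\cdot\Pr\{X=X'\},\qquad Q=\frac{(1+v/w)^s(1+vw)^{n-s}}{\|1+v\xi\|_q^n}.
\]
By the choice of $w$, the variables $X$ and $X'$ have the same mean $\mu$. Using $\ell/\tanh\ell\le1+\ell$ and (\ref{ell}),
\[
\mu=\frac{sv}{w+v}\le s\min\{1,\e(1+\ell)\}\le2\Lambda s.
\]
If a sum of independent Bernoulli variables has an integer mean, then this mean is a most likely value \cite{Darroch}. Applying this to $X+(n-s-X')$, we see that $0$ is a most likely value of $X-X'$. The variance of $X-X'$ is at most $2\mu$, so Chebyshev's inequality gives $\Pr\{X=X'\}\ge c(1+\mu)^{-1/2}$. It remains to show that $Q\ge cM$. There are two cases.

\begin{enumerate}
\item $\ell=h$. Here $w=u$ and $a=\frac{u+v}{1+uv}$, so the numerator of $Q$ is $\rho^{-s}(1+uv)^n$. Since $1+v\xi$ is proportional to $(1+u\xi)^\e$, H\"older's inequality is tight in
\[
\|1+u\xi\|_p^2\,\|1+v\xi\|_q=\E(1+u\xi)^2(1+v\xi)=(1+uv)(1+ua).
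\]
Hence $Q=\rho^{-s}N^n=M$.

\item $\ell<h$. Here $\e n\le e^\ell$. By (\ref{estimates}), $(n-2s)v\le2ne^{-2\ell}\e\ell\le1$ and $s\tau\le1$. Since $(1+v/w)(1+vw)\ge(1+v)^2$, the numerator of $Q$ is at least $(1+v)^{2s}\ge e^{-1}(1+v)^n$. Also, as $n/q\le\e n\le e^\ell$,
\[
\Big(\frac{1+v}{\|1+v\xi\|_q}\Big)^n=2^{n/q}\big(1+e^{-2p\ell}\big)^{-n/q}\ge e^{-1}2^{n/q}.
\]
On the other hand $N\le\|1+u\xi\|_p^2/\|1+u\xi\|_2^2\le2^{1/q}$, so $M=e^{s\tau}N^n\le e\,2^{n/q}$. Hence $Q\ge e^{-3}M$.
\end{enumerate}

\subsection{The upper bound for $p\ge3$}

Here $\Lambda=1$, and $R=r$ by Theorem~\ref{thm:exact}. By (\ref{generating}) and Lemma~\ref{lem:circle},
\[
\|K_s\|_p\le u^{-s}\|1+u\xi\|_p^n\cdot\frac1{2\pi}\int_{-\pi}^\pi e^{-s\sin^2\theta/128}\,d\theta\le Cs^{-1/2}u^{-s}\|1+u\xi\|_p^n.
\]
Squaring, dividing by $\binom ns\ge cs^{-1/2}2^{H(\sigma)n}$ and using (\ref{M}), we get $r^{2/p}\le CMs^{-1/2}$.

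\subsection{The upper bound for $2<p<3$}

Let $f$ be a maximizer with $\|f\|_2=1$. Choose a real $g$ with $\|g\|_{p'}=1$ and $\E fg=\|f\|_p$. Then $R^{2/p}\le\|\Pi_sg\|_2^2$. This is the coefficient of $z^s$ in the polynomial $\E[g\,T_zg]$, whose modulus is at most $\nu(z)^n$ by (\ref{tensor}). Apply Cauchy's formula on the contour $z(\theta)=\rho\exp(\kappa\sin^2\theta+i\theta)$, where $0\le\kappa\le\tau$. We have $\rho\le|z|\le1$, $|z'/z|\le\sqrt2$ and $z(\theta+\pi)=-z(\theta)$. Therefore
\begin{equation}\label{contour}
R^{2/p}\le M\int_{-\pi/2}^{\pi/2}\Big(\frac{\nu(z(\theta))}N\Big)^ne^{-s\kappa\sin^2\theta}\,d\theta.
\end{equation}

\noindent{\bf The case $\ell\le9$}. By (\ref{ell}), $\Lambda\le19\e$. Take $\kappa=\min\{\tau,\e/2000\}$. The first two claims of Lemma~\ref{lem:complex} give $\nu(z(\theta))\le N$, so $R^{2/p}\le CM(1+\kappa s)^{-1/2}$. If $h\le9$, then $\kappa\ge c\e$ by (\ref{estimates}). Otherwise $\e n\le e^9$, and $\Lambda s$ is bounded. Either way $1+\Lambda s\le C(1+\kappa s)$, as needed.

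\smallskip\noindent{\bf The case $\ell>9$}. Take $\kappa=0$, and let $d=e^{-\ell/4}<1/8$. By (\ref{estimates}), $\tau\le2\e d^4\le\e d^2/32$. We use Lemma~\ref{lem:complex} with $\lambda=\rho$. We always have $J_\rho(t)\le N$, and in addition:
\begin{itemize}
\item If $t\le1-d$, then $J_\rho(t)\le Ne^{-\e d^2/32}$.
\item If $t>1-d$ and $|\theta|\ge d$, then $\Delta(t)\ge\e d^2/2000$.
\item If $t>1-d$ and $|\theta|<d$, then $\rho t(1-\theta^2/10)\ge1-2d$. Since $\artanh(1-2d)\ge\frac12\ln\frac1{2d}\ge\ell/16$, we get $\Delta(t)\ge c\Lambda\theta^2$ from (\ref{ell}).
\end{itemize}
So the integrand in (\ref{contour}) is at most $e^{-cn\e d^2}+e^{-cn\Lambda\theta^2}$. The integral of the second term is at most $C(1+\Lambda n)^{-1/2}$. Since $d^2\ge(1+\e n)^{-1/2}$, the first term is at most $C/(1+\e n)$. Finally $1+\Lambda s\le1+\Lambda n\le(1+\e n)^2$, and the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:below}}\label{sec:below}

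In this section $2<p<3$ is fixed. Let $\phi(t)=|t|^\e t$. For a function $F$ on $\{-1,1\}^2$, let $\omega_\pm(F)$ be the mean value of $\phi'$ on the segment with endpoints $F(1,\pm1)$ and $F(-1,\mp1)$. (If the endpoints coincide, it is the value of $\phi'$ there.) The functions $\omega_\pm$ are continuous, nonnegative, and homogeneous of degree $\e$.

Let $f$ be a local maximizer of $\|f\|_p/\|f\|_2$ among homogeneous polynomials of degree $s$, and let $\lambda_f=\|f\|_p^p/\|f\|_2^2$. For homogeneous $g$ of degree $s$, the first and second derivatives in the direction $g$ give
\begin{equation}\label{variation}
\E\phi(f)g=\lambda_f\E fg,\qquad\mbox{and}\qquad\E\phi'(f)g^2\le\lambda_f\E g^2~\mbox{ if }\E fg=0.
\end{equation}
Split $f$ along $\{1,2\}$. Let $F$ be the restriction of $f$ to the first two coordinates, viewed as a random function depending on $x_3,\dots,x_n$. Since $F(1,\pm1)-F(-1,\mp1)=2\sqrt2\,U_\pm$, the choice $g=f_\pm$ in the first relation gives
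\begin{equation}\label{EL}
\E\omega_\pm(F)\,U_\pm^2=\lambda_f\E U_\pm^2.
\end{equation}

\subsection{Proof of the first claim}

Let $\mathcal E(n,s)=\big(R(n,s,p)/r(n,s,p)\big)^{2/p}\ge1$. Call $(n,s)$ {\it exceptional} if some maximizer is not a multiple of a shift of $K_s$. The claim rests on the following proposition.

\begin{proposition}\label{pro:growth}
For every $\sigma_1>0$ there are $\eta>0$ and $n_1$ with the following property. If $n\ge n_1$, $\sigma_1\le s/n\le1-\sigma_1$ and $(n,s)$ is exceptional, then $\mathcal E(n-2,s-j)\ge(1+\eta)\,\mathcal E(n,s)$ for some $j\in\{0,1,2\}$.
\end{proposition}

Indeed, the new pair has $\mathcal E>1$, so it is exceptional as well. By (\ref{bounded}) we can fix an integer $m$ with $(1+\eta)^m>\sup\mathcal E$, where $\eta$ corresponds to $\sigma_1=\sigma_0/2$. If $n$ is large, $\sigma_0n\le s\le n/2$ and $(n,s)$ is exceptional, then the proposition can be applied $m$ times in succession. This is a contradiction.

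To prove the proposition we need to compare Krawchouk polynomials with neighbouring parameters.

\begin{lemma}\label{lem:ratio}
Let $n\to\infty$ with $s\le n/2$ and $s/n\to\sigma>0$. Let $\rho$ and $N$ correspond to $\sigma$. Then for $j\in\{0,1,2\}$,
\[
\big(r(n-2,s-j,p)/r(n,s,p)\big)^{2/p}\to\rho^jN^{-2}.
\]
\end{lemma}
\begin{proof}
Constants here may depend on $p$ and $\sigma$. Let $u_n\to u$ be the parameter corresponding to $s/n$. In the variables $x_3,\dots,x_n$, let
\[
W_\theta=\prod_{k=3}^n(1+u_ne^{i\theta}x_k),\qquad k_m=u_n^mK_m^{(n-2)},\qquad\Omega=\{x_3+\dots+x_n\ge0\}.
\]
For $|\theta|\le3\pi/4$, Lemma~\ref{lem:circle} gives $\|W_\theta\|_p\le e^{-cn\theta^2}\|W_0\|_p$. For $3\pi/4\le|\theta|\le\pi$, the probability measure proportional to $|W_\theta|^p$ has independent coordinates with mean at most $-c$. So Hoeffding's inequality gives $\|W_\theta1_\Omega\|_p\le e^{-cn}\|W_0\|_p$. By (\ref{generating}),
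\[
\|(k_m-k_{m-1})1_\Omega\|_p\le\frac1{2\pi}\int_{-\pi}^\pi|1-e^{i\theta}|\cdot\|W_\theta1_\Omega\|_p\,d\theta\le\frac Cn\|W_0\|_p.
\]
Since $k_m(-x)=(-1)^mk_m(x)$, the same bound holds for $k_m+k_{m-1}$ outside $\Omega$. Now
\[
u_n^sK_s^{(n)}=k_s+u_n(x_1+x_2)k_{s-1}+u_n^2x_1x_2k_{s-2}.
\]
Up to an error of $\ell_p$ norm $O(1/n)\|W_0\|_p$, this equals $(1+u_nx_1)(1+u_nx_2)k_{s-j}$ on $\Omega$, and $(-1)^j(1-u_nx_1)(1-u_nx_2)k_{s-j}$ outside $\Omega$. The error is negligible, since Theorem~\ref{thm:order} and (\ref{M}) give $u_n^s\|K_s^{(n)}\|_p\ge cn^{-1/2}\|W_0\|_p$. Hence
\[
\|K_{s-j}^{(n-2)}\|_p\big/\|K_s^{(n)}\|_p\to u^j\,\|1+u\xi\|_p^{-2}.
\]
It remains to square this and divide by $\binom{n-2}{s-j}/\binom ns\to\sigma^j(1-\sigma)^{2-j}=(ua)^j/(1+ua)^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:growth}]
Suppose not. Using the symmetry $s\leftrightarrow n-s$, we find exceptional pairs with $n\to\infty$, $s\le n/2$ and $s/n\to\sigma>0$, such that $\mathcal E(n-2,s-j)\le(1+o(1))\mathcal E(n,s)$ for $j=0,1,2$. Let $h,u,a,\rho,N$ correspond to $\sigma$. By Lemma~\ref{lem:mixed}, after permuting coordinates there is a maximizer $f$ for which $\{1,2\}$ is mixed. Normalize $\|f\|_p=1$, so that $\lambda_f=\|f\|_2^{-2}=R(n,s,p)^{2/p}$. By Lemma~\ref{lem:ratio}, every homogeneous $g$ of degree $s-j$ in $n-2$ variables satisfies
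\begin{equation}\label{lowerdim}
\|g\|_p^2\le(1+o(1))\,\rho^jN^{-2}\lambda_f\|g\|_2^2.
\end{equation}
We draw two conclusions from this, in terms of the functions
\[
\Psi(F)=\frac{\omega_+(F)^q+\omega_-(F)^q}2,\qquad\Theta(F)=\Big(N^2\sum_S\rho^{-|S|}\widehat F(S)^2\Big)^{p/2}-\|F\|_p^p.
\]
Both are continuous and homogeneous of degree $p$ on the functions of two bits, and $\Theta\ge0$ by Lemma~\ref{lem:real}.

First, (\ref{EL}) and H\"older's inequality give $\lambda_f\|U_\pm\|_2^2\le\|\omega_\pm(F)\|_q\|U_\pm\|_p^2$. Both $U_+$ and $U_-$ are nonzero, so (\ref{lowerdim}) with $j=1$ implies
\begin{equation}\label{Psi}
\E\Psi(F)\ge(N^2/\rho)^q-o(1).
\end{equation}
Second, by the triangle inequality in $\ell_{p/2}$ and (\ref{lowerdim}),
\[
N^2\big\|A^2+\rho^{-1}(U_+^2+U_-^2)+\rho^{-2}B^2\big\|_{p/2}\le(1+o(1))\lambda_f\|f\|_2^2=1+o(1).
\]
As $\E\|F\|_p^p=1$, this says that $\E\Theta(F)=o(1)$.

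We show that these conclusions are incompatible. By Lemma~\ref{lem:real}, $\Theta$ vanishes only at multiples of shifts of $F_*=(1+ux_1)(1+ux_2)$. The function $\phi(F_*)$ is proportional to $(1+ax_1)(1+ax_2)$. Taking the inner product with $F_*$ shows that the factor is $N^2\|F_*\|_p^\e$. Therefore $\omega_+(F_*)=(N^2/\rho)\|F_*\|_p^\e$. If $h=\infty$ then $\omega_-(F_*)=0$, and otherwise
\[
\frac{\omega_-(F_*)}{\omega_+(F_*)}=(p-1)\frac{u(1-a^2)}{a(1-u^2)}=\frac{(p-1)\sinh2h}{\sinh(2(p-1)h)}<1.
\]
So we can choose $\Psi_1$ with $\Psi(F_*)/\|F_*\|_p^p<\Psi_1<(N^2/\rho)^q$. Shifts do not change $\Psi$, and hence $\Theta$ is positive on the compact set $\{\|F\|_p=1,~\Psi(F)\ge\Psi_1\}$. By homogeneity there is $C_0=C_0(p,\sigma)$ such that
\[
\Psi(F)\le\Psi_1\|F\|_p^p+C_0\Theta(F)\qquad\mbox{for all }F.
\]
Taking expectations gives $\E\Psi(F)\le\Psi_1+o(1)$, contradicting (\ref{Psi}).
\end{proof}

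\subsection{Proof of the second claim}

Fix $s\ge1$ and let $n$ be large. Constants here may depend on $s$ and $p$. Let $P=P_{s,n}$, and let $f=s!\,n^{-s/2}K_s$. Put $\delta=2/\sqrt n$ and $Y=(x_3+\dots+x_n)/\sqrt n$. Then $F(\pm1,\pm1)=P(Y\pm\delta)$ for equal signs, and $F(1,-1)=F(-1,1)=P(Y)$. In particular $U_-=0$.

Suppose $f$ is a local maximizer. The direction $g=\frac{x_1-x_2}{\sqrt2}U_+$ is orthogonal to $f$, so (\ref{variation}) and (\ref{EL}) give $\E\big(\omega_-(F)-\omega_+(F)\big)U_+^2\le0$. Equivalently,
\[
\Gamma_n:=\E\Big[\Big(\frac{P(Y+\delta)-P(Y-\delta)}{2\delta}\Big)^2e_n(Y)\Big]\le0,
\]
where $e_n(y)$ is $|P(y)|^\e$ minus the mean value of $|t|^\e$ on the segment with endpoints $P(y\pm\delta)$. We will find infinitely many $n$ with $\Gamma_n>0$.

Let $z_1,\dots,z_s$ be the roots of $\He_s$. The roots of $P$ are real and satisfy $z_{j,n}=z_j+O(1/n)$. By Dirichlet's simultaneous approximation theorem there is a sequence $t\to\infty$ along which all $z_jt$ tend to $0$ modulo $1$. The gaps between the numbers $\sqrt n/2$, $n$ odd, tend to $0$. So there is a sequence of odd $n$ along which all $z_{j,n}/\delta$ tend to $0$ modulo $1$, and we restrict to it. Since $Y\in\delta(\mathbb Z+\frac12)$, the values of $(Y-z_{j,n})/\delta$ lie in a translate of $\mathbb Z+\frac12$ by $o(1)$.

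Let $d(y)$ be the minimum of $1$ and the distance from $y$ to the roots of $P$. Then $|P(y)|$ is of order $d(y)(1+|y|)^s$. The segment defining $e_n(y)$ has length $O(\delta(1+|y|)^s)$, and its midpoint is within $O(\delta^2(1+|y|)^s)$ of $P(y)$. If $d(y)\ge C\delta$ we expand $|t|^\e$ to second order around $P(y)$, and otherwise we bound both terms of $e_n(y)$ by $O(\delta^\e)$. This gives
\[
|e_n(y)|\le C\delta^2(\delta+d(y))^{\e-2}(1+|y|)^s.
\]
Fix small disjoint neighbourhoods of the points $z_j$. The moments of $Y$ are bounded, so the values outside these neighbourhoods contribute $O(\delta^2)=o(\delta^{1+\e})$ to $\Gamma_n$. Inside the $j^{\rm th}$ neighbourhood write $y=z_{j,n}+\delta t$. Since $\Pr\{Y=y\}\le C\delta$, this point contributes at most $C\delta^{1+\e}(1+|t|)^{\e-2}$ in absolute value. This is summable in $t$, because $\e<1$. For bounded $t$ we have $P(y)/\delta=\He_s'(z_j)\,t+o(1)$, and $\Pr\{Y=y\}/\delta\to e^{-z_j^2/2}/\sqrt{2\pi}$ by the local limit theorem. By dominated convergence,
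\[
\frac{\Gamma_n}{\delta^{1+\e}}\to Z\sum_{j=1}^s\frac{e^{-z_j^2/2}}{\sqrt{2\pi}}|\He_s'(z_j)|^p,\qquad
Z=\sum_{t\in\mathbb Z+\frac12}\Big(|t|^\e-\frac12\int_{t-1}^{t+1}|v|^\e dv\Big).
\]
For an integer $m$, the subtracted terms with $|t|<m$ add up to $\int_{-m}^m|v|^\e dv+O(m^{\e-1})$. Hence
\[
Z=\sum_{t\in\mathbb Z+\frac12}\Big(|t|^\e-\int_{t-1/2}^{t+1/2}|v|^\e dv\Big).
\]
Every term here is positive, since $|v|^\e$ is strictly concave on each half-line. So $\Gamma_n>0$ for all large $n$ in our sequence. \qed

\section{Appendix: Proofs of the two-point inequalities}

For $\gamma>0$ and $0\le y<1$, direct differentiation gives
\begin{equation}\label{derivative}
\frac d{dy}\ln\|1+y\xi\|_\gamma=\frac b{1+yb},\qquad b=\tanh\big((\gamma-1)\artanh y\big).
\end{equation}
Let $G_\gamma(y)=\frac12\ln\|1+y\xi\|_{\gamma/2}$. For $0\le t\le1$ let $y_t=2t/(1+t^2)\ge t$. Since $|1+te^{i\beta}\xi|^2=(1+t^2)(1+y_t\xi\cos\beta)$,
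\[
\ln\|1+te^{i\beta}\xi\|_\gamma=\tfrac12\ln(1+t^2)+G_\gamma(y_t|\cos\beta|).
\]
By (\ref{derivative}), $G_\gamma'$ has the sign of $\gamma-2$, and
\begin{equation}\label{G}
|G_\gamma'(y)|\ge\tfrac14\tanh\big(|\gamma/2-1|\artanh y\big).
\end{equation}
Thus replacing $t$ by $te^{i\beta}$ can only decrease the norm if $\gamma>2$, and only increase it if $\gamma<2$. Suppose that $|\cos\beta|\le1-\eta$, with $\eta\ge0$. Integrating (\ref{G}) over $[(1-\eta)y_t,y_t]$ and using $\tanh v\ge\frac12\min\{1,v\}$, we get
\begin{equation}\label{rotation}
\Big|\ln\frac{\|1+te^{i\beta}\xi\|_\gamma}{\|1+t\xi\|_\gamma}\Big|\ge\frac{t\eta}8\min\big\{1,~|\gamma/2-1|\artanh(t(1-\eta))\big\}.
\end{equation}

\subsubsection*{Proof of Lemma~\ref{lem:real}}

Let $m=1$ and $F=\alpha+\beta\xi$. We may assume $\alpha,\beta\ge0$. If $\beta>\alpha$, exchanging them keeps the left side and does not increase the right side; it strictly decreases the right side if $u<1$. So it suffices to show that $\|1+t\xi\|_p^2/(1+t^2/\rho)$ has its only maximum on $[0,1]$ at $t=u$, where its value is $N$. By (\ref{derivative}), its derivative at $t=\tanh k$ has the sign of $\rho-\frac{\tanh k}{\tanh((p-1)k)}$. The last fraction equals $\rho$ at $k=h$. It is strictly increasing, because $k(\ln\tanh k)'=2k/\sinh2k$ is strictly decreasing. This settles $m=1$.

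For $m>1$ write $F=F_0+x_mF_1$. By the case $m=1$ and the triangle inequality,
\[
\|F\|_p^2\le N\|F_0^2+\rho^{-1}F_1^2\|_{p/2}\le N\big(\|F_0\|_p^2+\rho^{-1}\|F_1\|_p^2\big),
\]
and we conclude by induction. Equality requires that $|F_1|=u|F_0|$ everywhere, and that $F_0$ and $F_1$ are multiples of shifts of $\prod_{i<m}(1+ux_i)$. Each of them then has constant sign, so $F_1=\pm uF_0$. \qed

\subsubsection*{Proof of Lemma~\ref{lem:circle}}

Apply (\ref{rotation}) with $\gamma=p$, $t=u$ and $\eta=\frac12\sin^2\theta$. Its right side is at least $\frac{u\sin^2\theta}{16}\min\{1,\e u/4\}$. The claim follows, since $\sigma\le ua\le u\min\{1,(1+\e)u\}$. \qed

\subsubsection*{Proof of Lemma~\ref{lem:complex}}

For the first claim let $z=\lambda e^{i\theta}$, and note that $\lambda\ge\rho\ge1/2$. If $F=\alpha_0+\alpha_1\xi$ and $\tilde F=\bar\alpha_1+\bar\alpha_0\xi$, then $|\tilde F|=|F|$ and
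\[
|T_z\tilde F|^2-|T_zF|^2=(1-\lambda^2)\big(|\alpha_1|^2-|\alpha_0|^2\big).
\]
So in computing $\nu(z)$ we may take $F=1+te^{i\beta}\xi$ with $0\le t\le1$. Then $T_zF=1+\lambda te^{i(\beta+\theta)}\xi$, and we have
\[
\|T_zF\|_p\le\|1+\lambda t\xi\|_p,\qquad\|F\|_{p'}\ge\|1+t\xi\|_{p'}.
\]
One of the angles $\beta$, $\beta+\theta$ is at distance at least $|\theta|/2$ from $\pi\mathbb Z$. The modulus of its cosine is at most $\cos(\theta/2)\le1-\theta^2/10$. Apply (\ref{rotation}) to this angle, with $\eta=\theta^2/10$. Since $p/2-1=\e/2$ and $1-p'/2\ge\e/4$, the corresponding inequality improves by a factor of $e^{\Delta(t)}$. The lower bound on $\Delta$ follows from $\artanh y\ge y$ and $\lambda(1-\theta^2/10)\ge3/8$.

For the second claim, Lemma~\ref{lem:real} and H\"older's inequality give
\[
\|1+\rho t\xi\|_p^2\le N(1+\rho t^2)\le N\,\|1+\rho t\xi\|_p\,\|1+t\xi\|_{p'}.
\]
So $J_\rho(t)\le N$. By (\ref{derivative}), the derivative of $\ln J_\lambda(t)$ with respect to $\ln\lambda$ is at most $(p-1)\lambda^2t^2\le2t^2$.

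For the third claim, $\ln J_1(t)=G_p(y_t)-G_{p'}(y_t)$. The function $G_{p'}$ decreases, and $G_p'(y)\ge\e y/8$ by (\ref{G}) and the concavity of $\tanh$. Hence
\[
\ln J_1(1)-\ln J_1(t)\ge\frac\e{16}(1-y_t^2)\ge\frac\e{16}(1-t)^2.
\]
Finally, $J_\rho(t)\le J_1(t)$, while $\|1+\rho\xi\|_p\ge\|\rho+\rho\xi\|_p$ gives $J_1(1)\le J_\rho(1)/\rho\le Ne^\tau$. \qed

\end{document}
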